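\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\lam}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Soliton Scattering for a Particle\\ in a Dirac Field: a Short Proof}
\author{Claude}
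\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Komech, Kopylova and Spohn on a relativistic
particle interacting with a Dirac field: a solution starting near the solitary manifold
splits asymptotically, in $L^2$, into a soliton and a free wave. The proof rests on one
Volterra equation for the force acting on the particle. It needs no symplectic projection
and no threshold expansions. We also show that the velocity converges at the rate
$|t|^{-3/2}$ and in general no faster, which corrects an exponent in the original statement.
\end{abstract}

\section{Introduction}

We give a new proof of the soliton asymptotics obtained by Komech, Kopylova and Spohn
\cite{KKS} for the system
\begin{equation}\label{D}
\left\{\begin{array}{l}
i\dot\psi(x,t)=D\psi(x,t)+\rho(x-q(t)),\qquad D=-i\alpha\cdot\na+\beta m,\\[2mm]
\dot q=p/\sqrt{1+p^2},\qquad \dot p=\Re\langle\psi(\cdot,t),\na\rho(\cdot-q)\rangle .
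\end{array}\right.
\end{equation}
Here $x,q,p\in\R^3$, $m>0$, the functions $\psi$ and $\rho$ take values in $\C^4$, and
$\langle g,h\rangle=\int g\cdot\ov h\,dx$. The $4\times4$ matrices
$\alpha_1,\alpha_2,\alpha_3,\beta$ are Hermitian, anticommute pairwise, and have square $1$.
Their particular form plays no role. For $a\in\R^3$ and $v\in V:=\{v\in\R^3:|v|<1\}$
the system has the soliton solution
\begin{equation}\label{sol}
(\psi_v(x-vt-a),\,vt+a,\,p_v),\qquad p_v=v/\sqrt{1-v^2}.
\end{equation}
We write $S_{a,v}$ for its value at $t=0$, and $\cS$ for the set of all $S_{a,v}$,
the solitary manifold. The theorem says that for initial states near $\cS$
$$
q(t)\sim v_\pm t+a_\pm,\qquad
\psi(x,t)\sim\psi_{v_\pm}(x-v_\pm t-a_\pm)+W_0(t)\phi_\pm,\qquad t\to\pm\infty,
$$
where $W_0(t)=e^{-iDt}$. We assume that, for some $\nu>3/2$,
\begin{equation}\label{ro}
\rho(-x)=\rho(x),\qquad (1+|x|)^\nu\pa^\kappa\rho\in L^2,\quad|\kappa|\le3,
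\end{equation}
and that $\hat\rho(k)=(2\pi)^{-3/2}\int e^{-ik\cdot x}\rho(x)\,dx$ satisfies the Wiener condition
\begin{equation}\label{W}
\cB(k):=m\,\beta\hat\rho(k)\cdot\ov{\hat\rho(k)}>0,\qquad k\in\R^3 .
\end{equation}
These are the hypotheses of \cite{KKS}, except that $\nu>5/2$ is required there.

One exponent has to be corrected. Theorem 2.5 of \cite{KKS} states that
$\dot q(t)=v_\pm+\cO(|t|^{-2})$. Its proof gives $\cO(|t|^{-3/2})$ for $\dot q$, see
\cite[(11.3)]{KKS}, and gives $\cO(|t|^{-2})$ only for a modulated velocity. We prove both
of these bounds and all the other assertions of that theorem. We do not prove the printed
bound for $\dot q$, because it is false: there are counterexamples arbitrarily close to every
soliton $S_{0,v}$ with $v\ne0$ (Proposition \ref{sharp}).

The proof in \cite{KKS} follows the strategy of Buslaev and Perelman \cite{BP}, adapted to
wave-particle systems by Imaikin, Komech and Vainberg \cite{IKV}. It involves the symplectic
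projection onto $\cS$, modulation equations, a linearized generator frozen at a variable
time, and expansions of its resolvent at zero, at the thresholds and at infinity. The same
scheme is used in the recent work \cite{Kop}.

We start from a different known idea, which is to subtract the soliton having the current
position and velocity of the particle. For small $\rho$ this leads to the integral inequality
method, see \cite{KKuS,IKS} for the wave field and \cite{IKM} for the Klein--Gordon field.
The work closest to ours is that of Egli, Fr\"ohlich, Gang, Shao and Sigal \cite{EFGSS} on a
particle in a Bose gas. They derive a Volterra equation for the acceleration and, under a
Wiener condition, invert the convolution obtained by freezing the initial velocity. We borrow
this plan. In their model the velocity converges like $t^{-3}$. For \eqref{D} the energy is
indefinite, and the kernel and the acceleration decay only like $t^{-3/2}$.
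Three observations deal with this.

\medskip
I. One identity for the spectral projections of $D$ shows that the frozen kernel is the sine
transform of a positive measure (Lemma \ref{alg}). This is all the Dirac algebra we need.

II. The true kernel is close to the frozen one as an operator in the unweighted spaces $L^1$
and $L^\infty$. The $L^1$ bound gives stability, and the $L^\infty$ bound, commuted with
$t^{3/2}$, gives the decay. Hence the frozen equation only has to have an integrable resolvent
kernel, and this requires no expansions.

III. Integrating the bound $t^{-3/2}$ twice would not give the asymptotics of $q(t)$. But the
field has a spectral gap at zero, so we can integrate by parts twice in time. This yields all
the rates after the decay has been proved.

\medskip
Section 2 contains the statements. In Section 3 we derive the equation for the force and state
two linear estimates. We prove the decay of the force in Section 4 and the asymptotics in
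Section 5. The linear estimates are proved in Sections 6 and 7. No result of \cite{KKS} is
assumed. The appendices go beyond \cite{KKS}: Appendix A contains the counterexample, and
Appendix B shows that the admissible distance to $\cS$ does not shrink as $|v|\to1$.

\section{Main results}

\subsection{Phase space and dynamics}

Let $L^2_\sigma$ be the space of spinor fields with finite norm
$\|\psi\|_\sigma=\|(1+|x|)^\sigma\psi\|_{L^2}$. Since $\nu>3/2$, we have $L^2_\nu\subset L^1$.
In particular, $\cB$ is continuous.

\begin{definition}
$\cE_\sigma$ is the space of states $Y=(\psi,q,p)$ with the norm
$\|Y\|_\sigma=\|\psi\|_\sigma+|q|+|p|$.
\end{definition}

Every $Y_0=(\psi_0,q_0,p_0)\in\cE_0$ defines a unique solution $Y\in C(\R,\cE_0)$ of \eqref{D}.
Indeed, $W_0(t)$ is unitary and the other terms are Lipschitz on bounded subsets of $\cE_0$, so
the Duhamel equation is locally solvable by contraction. Blow-up is excluded by the bounds
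$\|\psi(t)\|_0\le\|\psi_0\|_0+|t|\,\|\rho\|_0$, $|\dot q|<1$ and
$|\dot p|\le\|\psi\|_0\|\na\rho\|_0$.

We write $T_xg=g(\cdot+x)$ and $(g,h)=\Re\langle g,h\rangle$. If $h$ is a triple of spinor
fields, such as $\na\rho$, then $(g,h)\in\R^3$. If $g$ is also a triple, then $(g,h)$ is the
$3\times3$ matrix defined by $(g,h)\xi=(\xi\cdot g,h)$ for $\xi\in\R^3$. The unit $3\times 3$
matrix is denoted by $E$, and the Sobolev spaces by $\mathsf H^s$.

\subsection{Solitons and main theorem}

For $v\in V$ put $H_v=D+iv\cdot\na$. This self-adjoint operator has the symbol
\begin{equation}\label{symb}
H_v(k)=\alpha\cdot k+\beta m-v\cdot k=\Om_v(k)\Pi_+(k)-\Om_v(-k)\Pi_-(k),
\end{equation}
where
$$
\om=\sqrt{k^2+m^2},\qquad \Om_v(k)=\om-v\cdot k\ge(1-|v|)\om,\qquad
\Pi_\pm(k)=\frac12\Big(1\pm\frac{\alpha\cdot k+\beta m}{\om}\Big).
$$
The matrices $\Pi_\pm(k)$ are complementary orthogonal projections. Hence $H_v(k)^{-1}$ and all
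its derivatives in $(k,v)$ are $\cO(1/\om)$, locally uniformly in $v$. The Fourier transform
maps $L^2_\nu$ onto $\mathsf H^\nu$, where multiplication by a smooth function with bounded
derivatives of all orders is bounded. So $H_v^{-1}$ and $\na H_v^{-1}$ are bounded operators in
$L^2_\nu$ which depend smoothly on $v\in V$.

Substituting \eqref{sol} into the field equation, we get $H_v\psi_v=-\rho$. Thus
\begin{equation}\label{psiv}
\psi_v=-H_v^{-1}\rho,\qquad \na_v\psi_v=iH_v^{-2}\na\rho,\qquad (\psi_v,\na\rho)=0 .
\end{equation}
The last identity holds because $\pa_jH_v^{-1}$ is skew-adjoint. It shows that \eqref{sol}
solves \eqref{D}.

\begin{theorem}\label{main}
Assume \eqref{ro} and \eqref{W}. There is $d_*>0$ with the following property. If
\begin{equation}\label{close}
d_0:={\rm dist}_{\cE_\nu}(Y_0,\cS)<d_*,
\end{equation}
then there are $v_\pm\in V$, $a_\pm\in\R^3$ and $\phi_\pm\in L^2$ such that, as $t\to\pm\infty$,
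\begin{equation}\label{qas}
\dot q(t)=v_\pm+\cO(|t|^{-3/2}),\qquad q(t)=v_\pm t+a_\pm+\cO(|t|^{-1}),
\end{equation}
\begin{equation}\label{fas}
\|\psi(t)-\psi_{v_\pm}(\cdot-v_\pm t-a_\pm)-W_0(t)\phi_\pm\|_0=\cO(|t|^{-1/2}).
\end{equation}
More precisely, $q=b+Q$ on each half-axis, where
\begin{equation}\label{bas}
\dot b(t)=v_\pm+\cO(|t|^{-2}),\qquad |Q(t)|+|\dot Q(t)|=\cO(|t|^{-3/2}).
\end{equation}
\end{theorem}

\begin{prop}\label{sharp}
Assume \eqref{ro} and \eqref{W}, and let $u\in V$, $u\ne0$. Every neighborhood of $S_{0,u}$ in
$\cE_\nu$ contains an initial state for which
$\limsup_{t\to\infty}t^{3/2}|\dot q(t)-v_+|>0$.
\end{prop}

In Sections 3--7 we prove Theorem \ref{main} for $|p_0|\le\ov p$, where $\ov p$ is arbitrary
and $d_*$ depends on $\ov p$. The smallness condition in the proof of \cite{KKS} likewise
depends on a bound for the velocity. Appendix B removes this dependence, and only there do we
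use the third derivatives of $\rho$.

We consider only $t\ge0$. The case $t\le0$ follows, since $(\ov{\psi(-t)},q(-t),-p(-t))$ solves
\eqref{D} with $\alpha,\beta,\rho$ replaced by $-\ov\alpha,\ov\beta,\ov\rho$. This change
preserves all the hypotheses, and it maps solitons to solitons and free waves to free waves.

\section{Equation for the force}

Put $v(t)=\dot q(t)$, $v_0=v(0)$ and $F(t)=\dot p(t)$. Then
$$
\dot v=B_vF,\qquad B_v=\sqrt{1-v^2}\,(E-v\otimes v),\qquad 0<B_v\le(1+p^2)^{-1/2}E .
$$
Define $Z(t)=T_{q(t)}\psi(t)-\psi_{v(t)}$. This function is continuous in $L^2$ and of class
$C^1$ in $\mathsf H^{-1}$. By \eqref{D} and \eqref{psiv},
\begin{equation}\label{Z}
\dot Z=-iH_vZ-\dot v\cdot\na_v\psi_v,\qquad F=(Z,\na\rho).
\end{equation}
Since $-iH_v=-iD+v\cdot\na$, the Duhamel formula reads
\begin{equation}\label{Duh}
Z(t)=T_{q(t)}W_0(t)z_0-\int_0^tT_{q(t)-q(s)}W_0(t-s)\,\dot v(s)\cdot\na_v\psi_{v(s)}\,ds,
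\end{equation}
where $z_0=\psi(0)-T_{-q_0}\psi_{v_0}$. Pairing it with $\na\rho$, we obtain the Volterra equation
\begin{equation}\label{Volt}
F+{\bf K}F=f,\qquad {\bf K}F(t):=\int_0^tK(t,s)F(s)\,ds,
\end{equation}
where
$$
f(t)=(T_{q(t)}W_0(t)z_0,\na\rho),\qquad
K(t,s)=\big(T_{q(t)-q(s)}W_0(t-s)\na_v\psi_{v(s)},\na\rho\big)B_{v(s)} .
$$
Both $f$ and $K$ are controlled by the following estimate, which is proved in Section 7.

\begin{lemma}\label{free}
For all $g,h\in L^2_\nu$, $x\in\R^3$ and $t\ge0$,
$$
|\langle T_xW_0(t)g,h\rangle|\le C\big(1+\big|t-|x|\big|\big)^{-3/2}\|g\|_\nu\|h\|_\nu .
$$
\end{lemma}

The function $\cB$ enters through the next lemma.

\begin{lemma}\label{alg}
Let $\varphi$ be a real continuous function on $\R\setminus\{0\}$, bounded at infinity. Then
$(i\varphi(H_v)\na\rho,\na\rho)=0$. If $\varphi$ is odd, then
\begin{equation}\label{odd}
(\varphi(H_v)\na\rho,\na\rho)=\int\varphi(\Om_v(k))\,k\otimes k\,\frac{\cB(k)}{\om}\,dk .
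\end{equation}
\end{lemma}

\begin{proof}
By \eqref{symb} and the Parseval identity,
$$
\langle\varphi(H_v)\pa_l\rho,\pa_j\rho\rangle=\int k_jk_l
\big[\varphi(\Om_v(k))\Pi_+(k)+\varphi(-\Om_v(-k))\Pi_-(k)\big]\hat\rho\cdot\ov{\hat\rho}\,dk .
$$
This number is real, which gives the first claim. For odd $\varphi$, replace $k$ by $-k$ in the
second term. Since $\hat\rho$ is even, \eqref{odd} follows from the identity
\begin{equation}\label{PP}
\Pi_+(k)-\Pi_-(-k)=\beta m/\om .\qedhere
\end{equation}
\end{proof}

For a motion with constant velocity $u$, the kernel $K(t,s)$ becomes $K_u(t-s)$, where
\begin{equation}\label{Ku}
K_u(t):=(T_{ut}W_0(t)\na_u\psi_u,\na\rho)B_u
=\Big(\int\frac{\sin\Om_ut}{\Om_u^2}\,k\otimes k\,\frac{\cB}{\om}\,dk\Big)B_u .
\end{equation}
The second equality follows from $T_{ut}W_0(t)=e^{-iH_ut}$, \eqref{psiv} and Lemma \ref{alg}.
We write $K_u*G(t)=\int_0^tK_u(t-s)G(s)\,ds$. The following bound for the frozen equation is
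proved in Section 6.

\begin{prop}\label{frozen}
Let $|u|\le\ov v<1$, $t_1>0$ and $G\in C([0,t_1],\R^3)$. Then
$$
\|G\|_{L^r(0,t_1)}\le C(\ov v)\,\|G+K_u*G\|_{L^r(0,t_1)},\qquad r=1,\infty .
$$
\end{prop}

\section{Decay of the force}

\begin{prop}\label{decay}
Let $|p_0|\le\ov p$, and let \eqref{close} hold with a sufficiently small $d_*=d_*(\ov p)\le1$.
Then $\sup_{t\ge0}|v(t)|<1$, and for all $t\ge0$ and $h\in L^2_\nu$
\begin{equation}\label{Fdec}
|F(t)|\le C(Y_0)(1+t)^{-3/2},\qquad |(Z(t),h)|\le C(Y_0)(1+t)^{-3/2}\|h\|_\nu .
\end{equation}
\end{prop}

\begin{proof}
For a number $\delta\in(0,1]$, to be fixed in Step i), define the exit time
$$
t_*=\sup\Big\{t>0:\int_0^t|F(s)|\,ds\le\delta\Big\}.
$$
Let $\ov v<1$ be the speed corresponding to the momentum $\ov p+1$. For $t<t_*$ we have
$|v(t)|\le\ov v$ and $|v(t)-v_0|\le\delta$. The constants in Steps i) and ii) depend only on
$\ov p$ and on the system.

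\medskip\noindent
{\it Step i) Freezing the kernel.} Let $0\le s\le t<t_*$. Since $|q(t)-q(s)|\le\ov v(t-s)$,
Lemma \ref{free} gives
\begin{equation}\label{Kdec}
|K(t,s)|+|K_{v_0}(t-s)|\le C(1+t-s)^{-3/2}.
\end{equation}
We also have $|q(t)-q(s)-v_0(t-s)|\le\delta(t-s)$ and
$\|T_x\na\rho-T_y\na\rho\|_0\le C|x-y|$. Since $W_0$ is unitary, and $\na_v\psi_v$ and $B_v$
are smooth in $v$, it follows that
$$
|K(t,s)-K_{v_0}(t-s)|\le C\delta(1+t-s).
$$
The geometric mean of the two bounds, with weights $9/10$ and $1/10$, is
$$
|K(t,s)-K_{v_0}(t-s)|\le C\delta^{1/10}(1+t-s)^{-5/4}.
$$
By the Young inequality, the operator $G\mapsto{\bf K}G-K_{v_0}*G$ has norm at most
$C\delta^{1/10}$ in $L^r(0,t_1)$ for $t_1<t_*$. We fix $\delta$ so small that this term can be
absorbed in Proposition \ref{frozen}. Then for all continuous $G$
\begin{equation}\label{inv}
\|G\|_{L^r(0,t_1)}\le C\|G+{\bf K}G\|_{L^r(0,t_1)},\qquad r=1,\infty,\quad t_1<t_* .
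\end{equation}

\noindent
{\it Step ii) Stability.} Choose $S_{a,u}$ with $\|Y_0-S_{a,u}\|_\nu<d_*$. Then $|u|\le\ov v$,
$|u-v_0|<d_*$ and $|a-q_0|<d_*$. Hence
\begin{equation}\label{z0}
z_0=g_1+T_{-a}g_2,\qquad g_1=\psi(0)-T_{-a}\psi_u,\qquad g_2=\psi_u-T_{a-q_0}\psi_{v_0},
\end{equation}
with $\|g_1\|_\nu+\|g_2\|_\nu\le Cd_*$. By Lemma \ref{free},
$$
|f(t)|\le Cd_*\sum_{c\in\{0,a\}}\big(1+\big|t-|q(t)-c|\big|\big)^{-3/2}.
$$
On $[0,t_*)$ the Lipschitz functions $t-|q(t)-c|$ increase with slope at least $1-\ov v$.
Therefore $\|f\|_{L^1(0,t_*)}\le Cd_*$. Now \eqref{Volt} and \eqref{inv} with $r=1$ give
\begin{equation}\label{L1}
\|F\|_{L^1(0,t_*)}\le C\|f\|_{L^1(0,t_*)}\le C'd_* .
\end{equation}
We choose $d_*$ so that $C'd_*<\delta$. Then $t_*=\infty$.

\medskip\noindent
{\it Step iii) Decay.} Since $z_0\in L^2_\nu$ and $|q(t)|\le|q_0|+\ov vt$, Lemma \ref{free} shows
that $A:=\sup_{t\ge0}t^{3/2}|f(t)|$ is finite. By \eqref{Volt}, the function $G(t)=t^{3/2}F(t)$
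satisfies
$$
G(t)+{\bf K}G(t)=t^{3/2}f(t)-\int_0^t(t^{3/2}-s^{3/2})K(t,s)F(s)\,ds .
$$
For every $\eta>0$ there is $C_\eta$ such that
$$
t^{3/2}-s^{3/2}\le\eta s^{3/2}+C_\eta(t-s)^{3/2},\qquad 0\le s\le t,
$$
because either $t^{3/2}\le(1+\eta)s^{3/2}$, or $t-s$ is comparable to $t$. Hence \eqref{Kdec}
and \eqref{inv} with $r=\infty$ give
$$
\|G\|_{L^\infty(0,t_1)}\le C\big(A+\eta\|G\|_{L^\infty(0,t_1)}+C_\eta\|F\|_{L^1(0,\infty)}\big),
$$
where $C$ does not depend on $\eta$ or $t_1$. Taking $\eta=1/(2C)$ and letting $t_1\to\infty$, we
get the first bound in \eqref{Fdec}. The second one follows from \eqref{Duh} and Lemma
\ref{free}, since
$$
\int_0^t(1+t-s)^{-3/2}(1+s)^{-3/2}ds\le C(1+t)^{-3/2}.\qedhere
$$
\end{proof}

\section{Soliton asymptotics}

We now deduce \eqref{qas}--\eqref{bas} from the conclusions of Proposition \ref{decay}.

\medskip\noindent
{\bf The particle.} For $n=0,1,2$ set
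$$
h_n(v)=(iH_v)^{-n}\na\rho,\qquad F_n(t)=\big(Z(t),h_n(v(t))\big).
$$
The functions $h_n$ are smooth in $v$, with values in $L^2_\nu\cap\mathsf H^1$. Hence
$F_n\in C^1$, and $F_n=\cO(t^{-3/2})$ by \eqref{Fdec}. Also $F_0=F=B_v^{-1}\dot v$. For $n=1,2$
equation \eqref{Z} gives
$$
\dot F_n=F_{n-1}-(\na_v\psi_v,h_n)\,\dot v+(Z,\dot v\cdot\na_vh_n).
$$
The last term is $\cO(t^{-3})$ by \eqref{Fdec}. By \eqref{psiv}, the matrix in the middle term
equals $(i^{n+1}H_v^{-n-2}\na\rho,\na\rho)$. So Lemma \ref{alg} yields
\begin{equation}\label{F12}
\dot F_1=M_v\dot v+\cO(t^{-3}),\qquad \dot F_2=F_1+\cO(t^{-3}),\qquad
M_v:=B_v^{-1}+\int\frac{k\otimes k}{\Om_v^3}\,\frac{\cB}{\om}\,dk .
\end{equation}
The matrix $M_v$ is smooth in $v$, and $M_v\ge E$ by \eqref{W}. Hence
$\frac{d}{dt}M_v^{-1}=\cO(t^{-3/2})$, and the first relation in \eqref{F12} gives
$\frac{d}{dt}(v-M_v^{-1}F_1)=\cO(t^{-3})$. Thus
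$$
v-M_v^{-1}F_1=v_++\cO(t^{-2}),\qquad v_+=\lim_{t\to\infty}v(t)\in V .
$$
Put $Q=M_v^{-1}F_2$ and $b=q-Q$. The second relation in \eqref{F12} gives
$\dot Q=M_v^{-1}F_1+\cO(t^{-3})$. This proves \eqref{bas}. Integrating $\dot b$, we get
$b(t)=v_+t+a_++\cO(t^{-1})$, and \eqref{qas} follows.

\medskip\noindent
{\bf The field.} This last step is the usual one, cf.\ \cite[Section 11]{KKS}. Applying
$W_0(-t)T_{-q(t)}$ to \eqref{Duh}, we obtain
$$
W_0(-t)\big[\psi(t)-T_{-q(t)}\psi_{v(t)}\big]
=z_0-\int_0^tW_0(-s)T_{-q(s)}\,\dot v(s)\cdot\na_v\psi_{v(s)}\,ds .
$$
The integrand is $\cO(s^{-3/2})$ in $L^2$. So the right-hand side equals
$\phi_++\cO(t^{-1/2})$ for some $\phi_+\in L^2$. Moreover,
$\|T_{-q(t)}\psi_{v(t)}-T_{-v_+t-a_+}\psi_{v_+}\|_0=\cO(t^{-1})$ by \eqref{qas}. Since $W_0(t)$
is unitary, \eqref{fas} follows. \qed

\begin{remark}
We have $h_1=i\na\psi_v$ and $h_2=i\na_v\psi_v$. Thus $F_1$ and $F_2$ are, up to sign, the
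symplectic products of $(Z,0,0)$ with the tangent vectors to $\cS$, and $M_v$ is the matrix
$\Om^+(v)$ of \cite{KKS}. There such products are kept equal to zero throughout the proof. Here
they are left free and are used only once, after the decay is known.
\end{remark}

\section{Solving the frozen equation}

Here we prove Proposition \ref{frozen}. By Lemma \ref{free},
\begin{equation}\label{Kudec}
|K_u(t)|\le C(\ov v)(1+t)^{-3/2},\qquad |u|\le\ov v .
\end{equation}
Hence the Laplace transform $\tilde K_u(\lam)=\int_0^\infty e^{-\lam t}K_u(t)\,dt$ is analytic
for $\Re\lam>0$ and continuous for $\Re\lam\ge0$. On the continuous spectrum we use the Wiener
condition in the customary way, through the Sokhotski--Plemelj formula, cf.\ \cite{IKV}.

\begin{lemma}\label{nonzero}
The matrix $E+\tilde K_u(\lam)$ is invertible for all $u\in V$ and $\Re\lam\ge0$.
\end{lemma}

\begin{proof}
Write $E+\tilde K_u=(B_u^{-1}+L)B_u$, where $L=\tilde K_uB_u^{-1}$. Since $B_u^{-1}>0$, it is
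enough to show that for $\xi\in\C^3\setminus\{0\}$ the number $\ell(\lam)=L(\lam)\xi\cdot\ov\xi$
never lies in $(-\infty,0)$.

The function $\Om_u$ is strictly convex and tends to infinity as $|k|\to\infty$. Its only
critical point is $k=mp_u$, where it equals $\mu=m\sqrt{1-u^2}$. By \eqref{Ku} and the coarea
formula, for $\Re\lam>0$
$$
\ell(\lam)=\int_\mu^\infty\frac{\sigma(s)\,ds}{\lam^2+s^2},\qquad
\sigma(s)=\frac1s\int_{\Om_u=s}\frac{|k\cdot\xi|^2\,\cB(k)}{\om\,|\na\Om_u|}\,dS .
$$
The density $\sigma$ is integrable and continuous on $(\mu,\infty)$. It is strictly positive by
\eqref{W}, because the closed surface $\Om_u=s$ does not lie in a plane. There are three cases.

a) If $\lam^2\notin\R$, then $\Re\lam>0$ and
$\Im\ell(\lam)=-\Im(\lam^2)\int_\mu^\infty\sigma(s)|\lam^2+s^2|^{-2}ds\ne0$.

b) If $\lam^2>-\mu^2$, then the formula for $\ell$ remains valid and $\ell(\lam)>0$. By
continuity, $\ell(\pm i\mu)\ge0$.

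c) If $\lam=i\tau$ with $\tau\in\R$ and $|\tau|>\mu$, then the Sokhotski--Plemelj formula gives
$\Im\ell(i\tau)=-\pi\sigma(|\tau|)/(2\tau)\ne0$.
\end{proof}

The integrability of the resolvent kernel now follows from the classical theorem of Paley and
Wiener on Volterra equations \cite{PW}, \cite[Chapter 2]{GLS}. Under \eqref{Kudec} there is a
short direct proof, by a contraction argument going back to Beurling \cite{Beu}. We include it,
since it also gives the uniformity in $u$.

\begin{proof}[Proof of Proposition \ref{frozen}]
By \eqref{Kudec} and dominated convergence, the kernels $K_u$ with $|u|\le\ov v$ form a
continuous, hence compact, family in $L^1(0,\infty)$. So $\tilde K_u(\lam)$ is jointly
continuous, and it tends to zero as $|\lam|\to\infty$, $\Re\lam\ge0$, uniformly in $u$. Lemma
\ref{nonzero} then gives $|(E+\tilde K_u(\lam))^{-1}|\le C(\ov v)$ for $\Re\lam\ge0$.

The Laplace transform identifies $L^2(0,\infty)$ with the Hardy space of the right half-plane
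\cite{PW}, and this space is preserved by bounded analytic multipliers. Therefore
\begin{equation}\label{R}
E-(E+\tilde K_u)^{-1}=(E+\tilde K_u)^{-1}\tilde K_u=\tilde R,\qquad
\|R\|_{L^2(0,\infty)}\le C(\ov v),
\end{equation}
for some matrix function $R$. The identity $X^{-1}-X_1^{-1}=X^{-1}(X_1-X)X_1^{-1}$ gives
$$
|\tilde R(i\tau+i\theta)-\tilde R(i\tau)|\le
C|\tilde K_u(i\tau+i\theta)-\tilde K_u(i\tau)|,\qquad \tau,\theta\in\R .
$$
Hence, by the Plancherel theorem,
$$
\int_0^\infty|e^{-i\theta t}-1|^2|R(t)|^2dt\le C\int_0^\infty|e^{-i\theta t}-1|^2|K_u(t)|^2dt .
$$
We integrate this inequality against $\theta^{-5/2}d\theta$ over $\theta>0$ and obtain
$$
\int_0^\infty t^{3/2}|R(t)|^2dt\le C\int_0^\infty t^{3/2}|K_u(t)|^2dt\le C(\ov v).
$$
Together with \eqref{R} and the Cauchy--Schwarz inequality, this gives
$\|R\|_{L^1}\le C(\ov v)$. Finally, \eqref{R} means that $R+R*K_u=K_u$. So $g=G+K_u*G$ implies
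$G=g-R*g$, and the Young inequality completes the proof.
\end{proof}

\section{Decay of the free Dirac group}

Here we prove Lemma \ref{free}. The cut-off argument is that of \cite[Section 17]{KKS}. We
measure the decay by the distance to the light cone, which makes the estimate valid for all $x$.

For $t>0$ the convolution kernel of $W_0(t)$ is $W(z,t)=(\pa_t-iD)\Gamma(z,t)$, where
$$
\Gamma(z,t)=\frac{\delta(t-|z|)}{4\pi t}-\frac{m}{4\pi}\,{\bf 1}_{|z|<t}\,\frac{J_1(m\tau)}{\tau},
\qquad \tau=\sqrt{t^2-z^2},
$$
is the retarded fundamental solution of the Klein--Gordon equation. Thus $W=0$ for $|z|>t$. For
$|z|<t$ we use the Bessel function relations $(J_1(s)/s)'=-J_2(s)/s$ and
$|J_1(s)|+|J_2(s)|\le Cs^{-1/2}$, together with $t(t-|z|)\le\tau^2\le t^2$. They give
\begin{equation}\label{ker}
|W(z,t)|\le Ct\,\tau^{-5/2}\le Ct^{-1/4}(t-|z|)^{-5/4}\le C(t-|z|)^{-3/2}.
\end{equation}

Put $d=\big|t-|x|\big|$ and $U=T_xW_0(t)$. Since $U$ is unitary and strongly continuous in $t$,
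we may assume that $d\ge1$ and $t>0$. Let $g'$ and $h'$ be the restrictions of $g$ and $h$ to the
ball $|y|\le d/4$. Then $\|g-g'\|_0\le Cd^{-\nu}\|g\|_\nu$, and the same holds for $h$. Hence
$$
|\langle Ug,h\rangle-\langle Ug',h'\rangle|\le Cd^{-\nu}\|g\|_\nu\|h\|_\nu .
$$
The product $\langle Ug',h'\rangle$ involves $W(z,t)$ only for $|z-x|\le d/2$, where
$\big|t-|z|\big|\ge d/2$. So \eqref{ker} gives
$|\langle Ug',h'\rangle|\le Cd^{-3/2}\|g\|_{L^1}\|h\|_{L^1}$. Since $\nu>3/2$, Lemma \ref{free}
follows. This completes the proof of Theorem \ref{main} for $|p_0|\le\ov p$. \qed

\appendix

\section{Sharpness of the rate for the velocity}

Here we prove Proposition \ref{sharp}. We perturb the soliton by a free wave which has already
dispersed for a long time $N$. Its force then has a small integral but keeps its $t^{-3/2}$ tail.

\medskip\noindent
{\it Step i)} By \eqref{PP} and \eqref{W}, $|\Pi_+\hat\rho|^2\ge\cB/\om>0$. Take
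$\zeta\in C_0^\infty(\R^3)$ equal to $1$ near $mp_u$, and define $g$ by
$\hat g=i\zeta\,\Pi_+\hat\rho/|\Pi_+\hat\rho|^2$. For $\nu>3/2$ the space
$\mathsf H^\nu_{\rm loc}$ is stable under products and compositions with smooth functions. Hence
$W_0(N)g\in L^2_\nu$ for every $N\ge0$. The stationary phase formula gives, as $\tau\to\infty$,
\begin{equation}\label{stph}
\langle T_{w\tau}W_0(\tau)g,\na\rho\rangle=\int e^{-i\tau\Om_w(k)}k\,\zeta(k)\,dk
=\tau^{-3/2}e^{-i\tau m\sqrt{1-w^2}}c(w)\,p_w+\cO(\tau^{-5/2})
\end{equation}
uniformly for $w$ near $u$. Here $c(w)$ is a continuous nonvanishing scalar function.

\medskip\noindent
{\it Step ii)} Let $N\ge1$ and $Y_0=(\psi_u+\ve W_0(N)g,\,0,\,p_u)$. For $0<\ve\le\ve(N)$ the
results of Sections 4 and 5 apply with $\ov p=|p_u|$. The constants in this step depend neither
on $N$ nor on $\ve$. We have $f(t)=\ve(T_{q(t)}W_0(t+N)g,\na\rho)$. Hence Lemma \ref{free} and
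\eqref{L1} give
$$
|v_+-u|\le\|F\|_{L^1}\le C\ve\int_0^\infty\big(N+(1-\ov v)t\big)^{-3/2}dt\le C\ve N^{-1/2}.
$$
Apply \eqref{stph} with $\tau=t+N$ and $w=q(t)/\tau\to v_+$. The phase $\tau m\sqrt{1-w^2}$ is
continuous in $t$ and tends to infinity. Since $p_u\ne0$, for small $\ve$ we get
$\limsup t^{3/2}|f(t)|\ge c_0\ve$ with $c_0>0$. Now split the integral in \eqref{Volt} at $s=t/2$
and use \eqref{Kdec}. With $\Lambda:=\limsup t^{3/2}|F(t)|$, we obtain
$$
c_0\ve\le C\Lambda+C\|F\|_{L^1}\le C\Lambda+C\ve N^{-1/2}.
$$
Fix $N$ large. Then $\Lambda>0$ for all sufficiently small $\ve>0$.

\medskip\noindent
{\it Step iii)} By \eqref{Z} and \eqref{Fdec},
$\dot F=(Z,iH_v\na\rho)-(\na_v\psi_v,\na\rho)\dot v=\cO(t^{-3/2})$. So the Taylor formula gives
$$
\theta|F(t)|\le|p(t+\theta)-p(t)|+C\theta^2t^{-3/2},\qquad \theta>0 .
$$
If $\dot q(t)-v_+=o(t^{-3/2})$, then also $p(t)-p_{v_+}=o(t^{-3/2})$. Hence
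$\Lambda\le C\theta$ for every $\theta>0$, which contradicts Step ii). \qed

\section{Fast solitons}

We show that there is $\ov p$ such that the conclusions of Proposition \ref{decay} hold whenever
$|p_0|\ge\ov p$ and $d_0<1$. Then Theorem \ref{main} holds with the single number
$d_*=d_*(\ov p)$. The point is that $B_v$, and with it ${\bf K}$, is small for large momenta. We
need two bounds which are uniform in the velocity.

First, for all $v\in V$ we have $\om\Om_v\ge\om(\om-|k|)\ge m^2/2$ and
$$
|\na_k\Om_v|^2=|k/\om-v|^2\le2\Om_v/\om\le4\Om_v^2/m^2 .
$$
The higher $k$-derivatives of $\Om_v$ are $\cO(1/\om)=\cO(\Om_v)$. Hence $1/\Om_v$ and all its
$k$-derivatives are $\cO(1/\Om_v)=\cO(\om)$, uniformly in $v$. By \eqref{symb}, the operators
$H_v^{-n}(m^2-\Delta)^{-1}$, $n=1,2$, are uniformly bounded in $L^2_\nu$. So \eqref{ro} and
\eqref{psiv} give
\begin{equation}\label{B1}
\sup_{v\in V}\big(\|\na\psi_v\|_\nu+\|\na_v\psi_v\|_\nu\big)<\infty .
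\end{equation}

Second, we use the standard Klein--Gordon estimate in $\R^3$, see \cite{Br,GV}:
$$
\|e^{it\sqrt{m^2-\Delta}}h\|_{L^r}\le C|t|^{-3\gamma}\|(m^2-\Delta)^{5\gamma/2}h\|_{L^{r'}},
\qquad \gamma=\frac12-\frac1r,\quad 2\le r<\infty .
$$
Take $r=10$, so that $\gamma=2/5$ and $r'=10/9$. The projections $\Pi_\pm$ are bounded in
$L^{10/9}$ by the Mikhlin theorem, and $L^2_\nu\subset L^{10/9}$. Hence
$\|W_0(-t)\na\rho\|_{L^{10}}\le Ct^{-6/5}$. By the H\"older inequality, and by unitarity for
$t\le1$,
\begin{equation}\label{B2}
|\langle T_xW_0(t)g,\na\rho\rangle|\le C(1+t)^{-6/5}\|g\|_\nu,\qquad x\in\R^3,\quad t\ge0 .
\end{equation}

For $d_0<1$, formulas \eqref{z0}, \eqref{B1} and \eqref{B2} give
$$
\|f\|_{L^1(0,\infty)}\le C_1,\qquad |K(t,s)|\le C_1(1+p(s)^2)^{-1/2}(1+t-s)^{-6/5},
$$
where $C_1$ does not depend on $Y_0$. Let $|p_0|\ge\ov p:=20C_1$. On any interval $[0,t_1]$ where
$|p|\ge\ov p/2$, the operator ${\bf K}$ has norm at most $1/2$ in $L^1$ and in $L^\infty$. So
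\eqref{inv} holds there with $C=2$, and $|p(t)-p_0|\le\|F\|_{L^1(0,t_1)}\le2C_1<\ov p/2$. By
continuity these bounds hold for all $t_1>0$. In particular $F\in L^1(0,\infty)$ and
$\ov v:=\sup_{t\ge0}|v(t)|<1$. Then \eqref{Kdec} holds with a constant depending on $\ov v$, and
Step iii) of Section 4 applies without change. \qed

\end{document}
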